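# Approximate partial traces in decoherence and in measurement: When does a coarse-grained state refer to a subsystem?

Claude

*Autonomous unpublished manuscript*

## *Abstract*

Fortin and Lombardi showed that a reduced state is a coarse-grained state of the closed system, since the partial trace defines a projector on the space of states. The coarse-grainings produced by physical processes, however, are projectors only up to an error $\eta$. This paper determines, up to universal constant factors, how far they can be from a true partial trace. The argument has three stages. First, we find the optimal error for the states that survive decoherence. It is at most of order $\sqrt{m\eta}$, where $m$ is the number of classical sectors, however large the quantum subsystems are. Second, we show that if consecutive measurements with $n$ outcomes disagree with probability at most $\eta$, the worst-case distance to exact repeatability is of order $\min\{1,(n\eta)^{1/4}\}$. Finally, we prove that the worst-case distance of the coarse-graining operation from a projector is of order $\min\{1,(r\eta)^{1/3}\}$ for every algebra of retained observables of dimension $r\ge3$, and of order $\sqrt\eta$ for $r=2$. The exponent $1/3$ at fixed $r$ is due to Li, Lin and Ragone; we obtain the sharp law in both parameters.

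## *1. Introduction*

Fortin and Lombardi (2014) argued that the reduced state of a subsystem should be read as a coarse-grained description of the composite system. Their formal result is that the map

$$\Pi\rho=(\mathrm{Tr}_2\,\rho)\otimes I_2/\dim H_2 \tag{1}$$

satisfies $\Pi^2=\Pi$ and preserves the expectation values of the first subsystem. Quantum coarse-graining has since been studied in its own right (see, *e.g.*, Duarte, Carvalho, Bernardes & de Melo 2017, Kabernik 2018). The converse of their result is also known: every idempotent quantum channel is a partial trace, generalized to allow classical sectors (Choi & Effros 1977, Blume-Kohout, Ng, Poulin & Viola 2010).

This equivalence requires exact idempotence, which decoherence at finite times does not generally provide. When a semigroup $\Phi_t$ has completed its fast relaxation at time $T$, one only has $\Phi_T^2=\Phi_{2T}\approx\Phi_T$ (Zurek 2003, Macieszczak, Guţă, Lesanovsky & Garrahan 2016). Does the resulting description still refer to a subsystem?

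Kitaev (2025) proved that a channel with $\|\Phi^2-\Phi\|_\diamond\le\eta$ factors approximately through an algebra of retained observables. He asked whether it is close to an exactly idempotent channel, for instance within $O(\sqrt\eta)$. A related obstruction for maps on matrix algebras had been found by Eckhardt (2009). The closest work to ours is that of Li, Lin and Ragone (2026, Theorems 3.2 and 3.3, Remark 3.4). For at most $r$ slow modes and $\eta<\eta_r$, they obtain an idempotent channel within $C_r\eta^{1/3}$ of $\Phi$, and another that preserves the states prepared by $\Phi$ within $C_r\sqrt\eta$. They also show that the exponent $1/3$ is optimal and that no bound independent of $r$ exists. These theorems leave $C_r$ and $\eta_r$ unspecified, although $r=4^q$ for a subsystem of $q$ qubits.

Our aim is to settle the dependence on the size of the description, with matching upper and lower bounds. First, we treat the surviving states and show that no bound on $r$ is needed for them (Theorem 1). Second, we solve the corresponding problem for consecutive measurements (Theorem 2). Finally, we prove the main result, the sharp law for the coarse-graining operation (Theorem 3). It implies that the best constant $C_r$ in the first bound of Li, Lin and Ragone is of order $r^{1/3}$. Like those authors, we obtain upper bounds by modifying Stinespring dilations. To our knowledge the three sharp laws are new.

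## *2. Stating the problem*

All spaces are finite-dimensional. A *channel* is a completely positive trace-preserving map, and $\Lambda^*$ is the dual of $\Lambda$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\diamond$ for the operator, trace and diamond norms. The diamond norm of $\Lambda$ equals the completely bounded norm of $\Lambda^*$. For a difference of channels it is attained on a pure state of the input and a reference system (Watrous 2018).

The *type* of a description is its algebra of retained observables,

$$\mathcal A=\bigoplus_{j=1}^m B(L_j),\qquad n_j=\dim L_j,\qquad r=\dim\mathcal A=\sum_j n_j^2 . \tag{2}$$

Its states are the block-diagonal density operators on $L=\bigoplus_jL_j$. A single subsystem has $m=1$, and a classical variable has all $n_j=1$.

An *$\eta$-scheme* of type $\mathcal A$ on $H$ consists of a reduction channel $D:B(H)\to\mathcal A$ and a lifting channel $E:\mathcal A\to B(H)$ such that

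$$\|DE-\mathrm{id}\|_\diamond\le\eta . \tag{3}$$

Its coarse-graining operation $\Phi=ED$ satisfies $\|\Phi^2-\Phi\|_\diamond\le\eta$. The scheme is *exact* if $\eta=0$.

The model of an exact scheme lives on $K=\bigoplus_jL_j\otimes F_j$. With $Q_j$ the projector on the $j$-th summand and $\gamma_j$ a state on $F_j$, it is

$$\tilde D(\rho)=\bigoplus_j\mathrm{Tr}_{F_j}(Q_j\rho Q_j),\qquad \tilde E\Big(\bigoplus_j\rho_j\Big)=\bigoplus_j\rho_j\otimes\gamma_j . \tag{4}$$

The projector (1) is $\tilde E\tilde D$ with $m=1$ and $\gamma_1$ maximally mixed. Writing $\pi(a)=\tilde D^*(a)=\bigoplus_ja_j\otimes I$, we have

$$\tilde E^*\big(\pi(a)Z\pi(b)\big)=a\,\tilde E^*(Z)\,b . \tag{5}$$

We shall use two known theorems.

**Structure theorem** (Blume-Kohout et al. 2010; in this form, Kitaev 2025, Theorem 1.2). *If $\Pi$ is an idempotent channel on $B(H)$, then $H=K\oplus K^\perp$ with $K$ as above, and $\Pi=\tilde ED$, where $D^*(a)=\pi(a)\oplus\Theta(a)$ for a unital completely positive map $\Theta$.*

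Hence, if $\Omega$ is the projector on $K$ and $X$ is in the range of $\Pi^*$,

$$\Pi^*(\Omega)=I,\qquad X\Omega=\Omega X,\qquad \Omega\,\Pi^*(X^2)\,\Omega=\Omega X^2\Omega . \tag{6}$$

**Factorization theorem** (Kitaev 2025, Theorem 12.3). *There are universal constants $\eta_0,\alpha>0$ such that, if a channel satisfies $\|\Phi^2-\Phi\|_\diamond\le\eta\le\eta_0$, then $\|\Phi-ED\|_\diamond\le\alpha\eta$ for some $\alpha\eta$-scheme $(E,D)$.*

The second theorem is needed only in Subsections 3.c and 5.d, to pass from schemes to arbitrary channels. We also use two elementary facts.

**(A)** For vectors of norm at most one, $\||x\rangle\langle x|-|y\rangle\langle y|\|_1\le2\|x-y\|$. Thus isometries at distance $\epsilon$ define channels at diamond distance at most $2\epsilon$.

**(B)** If $Z\ge0$ acts on $\mathbb C^n\otimes\mathbb C^k$ and $Z'$ is either of its partial traces, then $\|Z\|\le\min\{n,k\}\|Z'\|$. Indeed, a top eigenvector of $Z$ has a Schmidt weight of at least $1/\min\{n,k\}$.

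## *3. Approximate reduced states in decoherence*

### 3.a) A reduced state of a larger system

If the Hilbert space may be enlarged, every scheme is close to (4). The following lemma is a case of the continuity of Stinespring dilations (Kretschmann, Schlingemann & Werner 2008). We include the proof to fix the constants.

**Lemma 1.** *Let $(E,D)$ be an $\eta$-scheme with $0\le\eta\le1$. There is an exact scheme (4) on a space $K\supseteq H$ such that $D$ is the restriction of $\tilde D$ and $\|E-\tilde E\|_\diamond\le2\sqrt\eta$. Moreover, if $P$ is the projector on $H$, then $\mathrm{Tr}[(I-P)\tilde E(\rho)]\le\eta$ for every state $\rho$.*

*Proof.* Stinespring's theorem for $D^*$ gives the embedding $H\subseteq K$ and the claim about $D$. Fix $j$, and let $U:L_j\to H\otimes G$ be an isometry dilating $E$ on that block. For a state $\rho$ on $L_j$ with purification $\psi$, set

$$g(\rho)=(\langle\psi|\otimes I)\,Q_jU\psi\in F_j\otimes G .$$

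This vector is affine in $\rho$. Its squared norm is $\langle\psi|(DE\otimes\mathrm{id})(|\psi\rangle\langle\psi|)|\psi\rangle\ge1-\eta/2$.

Take the element of least norm in the compact convex set $\{g(\rho)\}$, and normalize it to a unit vector $g$. Then $\mathrm{Re}\langle g|g(\rho)\rangle\ge\sqrt{1-\eta/2}\ge1-\eta/2$ for all $\rho$. For pure $\rho=|x\rangle\langle x|$, this gives $\|Ux-x\otimes g\|^2\le\eta$.

Put $\gamma_j=\mathrm{Tr}_G|g\rangle\langle g|$. The bound on $E-\tilde E$ follows from (A). The last claim follows because $I-P$ annihilates $Ux$. ∎

To return to the original system, we must move subspaces of $K$ into $H$.

**Lemma 2.** *Let $S$ be a projector on $K$ of rank at most $\dim H$. There is an isometry $W:SK\to H$ with*

$$\|Wx-x\|^2\le2\|(I-P)x\|^2\qquad(x\in SK).$$

*If $\beta=\|(I-P)S\|<1$, the rank condition is automatic. In that case there is also an isometry $J:H\to K$ with $JWx=x$ on $SK$ and $\|Jy-y\|\le\sqrt2\,\beta\|y\|$ on $H$.*

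*Proof.* Take a polar decomposition $PS=W|PS|$ of the map $PS:SK\to H$, with $W$ isometric. Then

$$\langle x|Wx\rangle=\langle Px|Wx\rangle=\langle x|\,|PS|\,|x\rangle\ge\|Px\|^2,$$

which is the first claim. If $\beta<1$, then $PS$ is injective and has the same range as $W$. Every $z\in H$ orthogonal to that range satisfies $Sz=0$. Hence $J(Wx+z)=x+z$ defines an isometry with the required properties. ∎

### 3.b) The surviving states

Let $\sigma(E)$ be the least diamond distance from $E$ to the lifting of an exact scheme of the same type on the same $H$. Put $\sigma(E)=2$ if no such scheme exists. Let $\theta$ be the unique positive solution of

$$\theta=\eta\sum_j\min\{n_j,1/\theta\}. \tag{7}$$

Multiplying by $\theta$ shows that $\theta\le\sqrt{m\eta}$. For a classical variable with $m\eta\le1$, we have $\theta=m\eta$.

**Theorem 1.** *For every type with $r\ge2$ and every $0<\eta\le1$, the supremum over $\eta$-schemes of that type satisfies*

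$$\tfrac1{12}\min\{1,\sqrt\eta+\theta\}\le\sup\sigma(E)\le8\min\{1,\sqrt\eta+\theta\}. \tag{8}$$

*In particular, $\sigma(E)\le16\sqrt{m\eta}$.*

*Proof of the upper bound.* We may assume $\theta+\eta\le1/4$, since otherwise $\sigma\le2$ suffices. Apply Lemma 1. We shall truncate the states $\gamma_j$ until their supports fit in $H$.

*Large eigenvalues.* Let $t=2\theta$. Let $S_j^0$ be the spectral projector of $\gamma_j$ for eigenvalues above $t$, and let $S^0=\bigoplus_jI\otimes S_j^0$. Then $S_j^0$ has rank at most $1/t$, and $S_j^0\le\gamma_j/t$.

By Lemma 1, the compression $Z_j$ of $I-P$ to $L_j\otimes S_j^0F_j$ satisfies $\|\mathrm{Tr}_{F_j}Z_j\|\le\eta/t$. By (B) and (7),

$$\|(I-P)S^0\|^2\le\sum_j\|Z_j\|\le\frac\eta t\sum_j\min\{n_j,1/t\}\le\frac12 .$$

Therefore the projector $P_1$ on $PS^0K$ has the same rank as $S^0$, and

$$P_1=PS^0(S^0PS^0)^{-1}S^0P\le2PS^0P ,$$

where the inverse is taken on $S^0K$. If $S^0y=0$, then $S^0Py=-S^0(I-P)y$, so $\|P_1y\|^2\le\|(I-P)y\|^2$. With $P_2=P-P_1$, we obtain

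$$\langle y|I-P_2|y\rangle\le2\langle y|I-P|y\rangle\qquad\text{whenever }S^0y=0 . \tag{9}$$

*Small eigenvalues.* Let $F_j^1=\ker S_j^0$, and let $\gamma_j^1$ be the restriction of $\gamma_j$ to this subspace. Compress $P_2$ to $L_j\otimes F_j^1$ and apply $n_j^{-1}\mathrm{Tr}_{L_j}$. This gives an operator $0\le A_j\le I$ on $F_j^1$. For $l_j=\lfloor\mathrm{Tr}A_j\rfloor$,

$$\sum_jn_jl_j\le\mathrm{Tr}P_2=\dim H-\mathrm{rank}\,S^0 . \tag{10}$$

By (9) and Lemma 1, $\mathrm{Tr}(\gamma_j^1A_j)\ge\mathrm{Tr}\gamma_j^1-2\eta$. On the other hand, $\mathrm{Tr}A_j<l_j+1$, so $\mathrm{Tr}(\gamma_j^1A_j)$ is at most $t$ plus the sum of the $l_j$ largest eigenvalues of $\gamma_j^1$.

Keep those $l_j$ eigenvectors together with the range of $S_j^0$, and call the resulting projector $S_j$. The discarded weight of $\gamma_j$ is $\tau_j\le2\theta+2\eta\le1/2$.

*The exact scheme.* The states $\gamma_j'=S_j\gamma_j/(1-\tau_j)$ satisfy $\gamma_j'\le2\gamma_j$ and $\|\gamma_j-\gamma_j'\|_1=2\tau_j$. Let $\tilde E'$ be the lifting (4) formed with them. By (10), Lemma 2 applies to $S=\bigoplus_jI\otimes S_j$. Define

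$$E'(\rho)=W\tilde E'(\rho)W^\dagger,\qquad D'(\rho)=\tilde D(W^\dagger\rho W)+\mathrm{Tr}[(P-WW^\dagger)\rho]\,\rho_0,$$

where $\rho_0$ is any state of $\mathcal A$. Then $D'E'=\mathrm{id}$.

Any purification $\xi$ of an output of $\tilde E'\otimes\mathrm{id}$ has $\|(I-P)\xi\|^2\le2\eta$, and hence $\|W\xi-\xi\|\le2\sqrt\eta$. By (A),

$$\|E-E'\|_\diamond\le2\sqrt\eta+(4\theta+4\eta)+4\sqrt\eta\le8(\sqrt\eta+\theta).\qquad∎$$

*Proof of the lower bound.* By Lemma 1 with $\eta=0$, every exact lifting has the form $E'(\rho)=\bigoplus_j\rho_j\otimes\gamma_j'$, with $\sum_jn_j\,\mathrm{rank}\,\gamma_j'\le\dim H$. We give two examples.

*A weak measurement.* Choose orthonormal $x_1,x_2\in L$, each lying in a single block. Let $X$ exchange them and fix their orthogonal complement. With $s=\sqrt{\eta/2}$ and $p=\sqrt{1-s^2}$, define on $H=L\otimes\mathbb C^2$

$$E(\rho)=\tfrac12\sum_\pm(pI\pm sX)\rho(pI\pm sX)\otimes|\pm\rangle\langle\pm| .$$

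Let $D$ trace out the qubit and delete the off-diagonal blocks. Then $DE$ is a mixture of channels in which the identity has weight $p^2$, so (3) holds.

The states $\rho_k=E(|x_k\rangle\langle x_k|)$ satisfy $\|\rho_1\rho_2\|_1=ps$. The corresponding states of an exact lifting have zero product. Hence $ps\le2\sigma(E)$, and $\sigma(E)\ge\sqrt\eta/4$.

*A missing dimension.* Put

$$t=\tfrac14\min\{\theta,1\},\qquad k_j=\min\{n_j,\lfloor1/(2t)\rfloor\},\qquad k=\sum_jk_j .$$

Then $k\ge2$, and (7) gives $k\ge\theta/\eta$. In (4), let $F_j$ have basis $|0\rangle,\dots,|k_j\rangle$, and let $\gamma_j=\mathrm{diag}(1-k_jt,t,\dots,t)$. Take

$$u=k^{-1/2}\sum_j\sum_{l=1}^{k_j}|l\rangle_{L_j}|l\rangle_{F_j},\qquad H=u^\perp\subset K .$$

Let $D$ be the restriction of $\tilde D$. Let $E(\rho)=P\tilde E(\rho)P+\langle u|\tilde E(\rho)|u\rangle\,\omega$, for a fixed state $\omega$ on $H$. The operator $q=\tilde E^*(|u\rangle\langle u|)$ has norm $t/k$. By (5),

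$$E^*D^*(a)-a=-qa-aq+\big(\langle u|\pi(a)|u\rangle+\mathrm{Tr}[\omega\pi(a)]\big)q .$$

Thus $\|DE-\mathrm{id}\|_\diamond\le4t/k\le\eta$.

Since $\dim H<\sum_jn_j(k_j+1)$, any exact lifting $E'$ has $\mathrm{rank}\,\gamma_j'\le k_j$ for some $j$. For $\rho=|1\rangle\langle1|$ on that block, $E'(\rho)$ has rank at most $k_j$. However, $E(\rho)\ge tP(\rho\otimes I)P$, which has $k_j+1$ eigenvalues of size at least $t(1-1/k)\ge t/2$. Weyl's inequality gives $\sigma(E)\ge\min\{\theta,1\}/8$.

The larger of the two lower bounds is at least the left side of (8). ∎

### 3.c) The meaning for decoherence

Let a channel $\Phi$ satisfy $\|\Phi^2-\Phi\|_\diamond\le\eta$, and let $m$ be the number of sectors of the scheme given by the factorization theorem. If $m\eta$ is below a universal constant, Theorem 1 gives an exact scheme $(E',D')$ of the same type. Its projector $\Pi=E'D'$ satisfies $\Pi E'=E'$, so the triangle inequality yields

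$$\|\Pi\Phi-\Phi\|_\diamond,\ \|\Phi\Pi-\Pi\|_\diamond\ \le\ 2\|E-E'\|_\diamond+2\alpha\eta=O(\sqrt{m\eta}). \tag{11}$$

This replaces the diamond-norm bound $C_r\sqrt\eta$ of Li, Lin and Ragone by one that does not involve the sizes of the quantum blocks. (They also have a version in a weighted seminorm, which we do not address.)

For a single subsystem, the case considered by Fortin and Lombardi, the conclusion is free of all dimensions. The surviving states are within $O(\sqrt\eta)$ of states $\rho\otimes\gamma$ of an exact subsystem of the original system.

## *4. Approximate reduced states in measurement*

### 4.a) Consecutive measurements

Fortin and Lombardi derive the perfect agreement of consecutive ideal measurements from the state of the closed system. Here we allow imperfect agreement. Reading the pointer and tracing out the apparatus gives an *instrument*: completely positive maps $\mathcal I_1,\dots,\mathcal I_n$ on $B(H)$ whose effects $M_i=\mathcal I_i^*(I)$ sum to $I$. We call it *$\eta$-repeatable* if

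$$\sum_i\mathrm{Tr}[(I-M_i)\mathcal I_i(\rho)]\le\eta\qquad\text{for all states }\rho . \tag{12}$$

The left side is the probability that two consecutive readings differ. This notion is distinct from approximate repeatability for continuous observables, which asks for nearby readings (Davies & Lewis 1970, Carmeli, Heinonen & Toigo 2007).

We identify $\mathcal I$ with the channel $\rho\mapsto\sum_i\mathcal I_i(\rho)\otimes|i\rangle\langle i|$. Let $\Delta_{\rm rep}(\mathcal I)$ be its diamond distance from the $0$-repeatable instruments on $H$ with the same outcome set.

**Theorem 2.** *For all $n\ge2$ and $\eta>0$, the supremum over $\eta$-repeatable instruments with $n$ outcomes satisfies*

$$\tfrac16\min\{1,(n\eta)^{1/4}\}\le\sup\Delta_{\rm rep}(\mathcal I)\le8\min\{1,(n\eta)^{1/4}\}. \tag{13}$$

### 4.b) Restoring exact agreement

*Proof of the upper bound.* Put $x=(n\eta)^{1/4}$ and $h=x^2/n$. We may assume $x\le1/4$.

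Embed $H$ in $K=H\otimes\mathbb C^n$ by $y\mapsto\sum_iM_i^{1/2}y\otimes|i\rangle$. Let $P$ project on the image, and let $Q_i=I\otimes|i\rangle\langle i|$. There are channels $\Lambda_i:B(Q_iK)\to B(H)$ with $\mathcal I_i(\rho)=\Lambda_i(Q_i\rho Q_i)$. To obtain them, multiply the Kraus operators of $\mathcal I_i$ on the right by $M_i^{-1/2}$ on the support of $M_i$, and extend arbitrarily.

Let $S_i$ be the spectral projector of $Q_iPQ_i=M_i\otimes|i\rangle\langle i|$ for the interval $[1-h,1]$, and let $S=\sum_iS_i$. Then $\|(I-P)S\|^2\le nh=x^2$, so Lemma 2 supplies $W$ and $J$.

The compression of $I-S_i$ to $H$ is $I-M_i\mathbf 1_{[1-h,1]}(M_i)\le(I-M_i)/h$. Hence

$$\sum_i\mathrm{Tr}[(I-S_i)\mathcal I_i(\rho)]\le\eta/h=x^2 . \tag{14}$$

In particular, some $S_{i_0}$ is nonzero. Define $\mathcal I'$ by the following steps.

1. Apply $J$, measure $\{Q_i\}$, record $i$, and apply $\Lambda_i$.
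2. Test $S_i$. On failure, prepare a fixed state in $S_iK$. If $S_i=0$, change the record to $i_0$ and prepare a fixed state in $S_{i_0}K$ instead.
3. Apply $W$.

An output with record $i$ lies in $WS_iK$, and then $S_i\ne0$. In a second run, $J$ maps it into $S_iK\subseteq Q_iK$, so the record is again $i$. Thus $\mathcal I'$ is $0$-repeatable.

By (A), omitting $W$ and replacing $J$ by the inclusion each change the channel by at most $2\sqrt2\,x$. By (A) and (14), step 2 changes the outputs of $\mathcal I$ by at most $2x+x^2$, also in the presence of a reference system. The total is at most $8x$. ∎

### 4.c) The error cannot be lowered

*Proof of the lower bound.* Let $H$ have an orthonormal basis consisting of $e_i,f_i$ for $i<n$, and $g_1,g_2$. Put $s=\frac12\min\{1,(n\eta)^{1/4}\}$ and

$$u=\frac1{\sqrt{n-1}}\sum_{i<n}f_i,\qquad \psi_i=\sqrt{1-s^2}\,e_i+sf_i,\qquad C=I-c|u\rangle\langle u|,$$

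where $c=1-\sqrt{1-s^2}\le s^2$. Outcome $i<n$ has Kraus operators $|e_i\rangle\langle e_i|$ and $|\psi_i\rangle\langle f_i|C$. Outcome $n$ has

$$A_1=|g_1\rangle\langle g_1|+s|g_2\rangle\langle u|,\qquad A_2=|g_2\rangle\langle g_2| .$$

The effects sum to $I$, because $C^2=I-s^2|u\rangle\langle u|$. Only the outputs $\psi_i$ can produce a disagreement. They do so with probability

$$s^2\Big[1-\Big(1-\frac c{n-1}\Big)^2\Big]\le\frac{4s^4}n\le\eta .$$

Let $\mathcal I'$ be $0$-repeatable, at distance $\epsilon$ from $\mathcal I$. Let $T_i$ project on the eigenspace of its effect $M_i'$ for eigenvalue $1$. These projectors are mutually orthogonal, and the outputs of $\mathcal I_i'$ are supported in $T_iH$.

For $i<n$, the map $\mathcal I_i$ fixes $|e_i\rangle\langle e_i|$ and sends $|f_i\rangle\langle f_i|$ to $\lambda|\psi_i\rangle\langle\psi_i|$ with $\lambda\ge3/4$. Therefore

$$\|(I-T_i)e_i\|\le\epsilon,\qquad\|(I-T_i)\psi_i\|\le4\epsilon/3 .$$

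Suppose some $T_i$ with $i<n$ has rank at most one. It then annihilates a unit vector $z\in\mathrm{span}\{e_i,f_i\}$. We obtain $|\langle z|e_i\rangle|\le\epsilon$ and $s|\langle z|f_i\rangle|\le7\epsilon/3$, which force $\epsilon\ge s/3$.

Otherwise the range of $\sum_{i<n}T_i$ has codimension at most two. It therefore contains a unit vector $z\in\mathrm{span}\{u,g_1,g_2\}$. Since $M_n'z=0$, all Kraus operators of $\mathcal I_n'$ annihilate $z$. But $\mathcal I_n(|z\rangle\langle g_k|)=A_k|z\rangle\langle g_k|$, so $\|A_kz\|\le\epsilon$ for $k=1,2$. Hence $s^2\le\langle z|M_n|z\rangle\le2\epsilon^2$.

In both cases $\epsilon\ge s/3$. ∎

## *5. When does a coarse-graining refer to a subsystem?*

Theorem 1 concerns the states that a coarse-graining produces. To identify the operation with a partial trace, we must also control its action on every input. Let $\Delta(\Phi)$ be the diamond distance from $\Phi$ to the idempotent channels on $B(H)$, of any type.

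**Theorem 3.** *Let $0<\eta\le1$. For every type $\mathcal A$ with $r\ge3$, the supremum over $\eta$-schemes of that type satisfies*

$$\tfrac1{120}\min\{1,(r\eta)^{1/3}\}\le\sup\Delta(ED)\le9\min\{1,(r\eta)^{1/3}\}. \tag{15}$$

*In the upper bound, $r$ may be replaced by $\min\{r,2\dim H\}$. For $r=2$,*

$$\tfrac12\sqrt\eta\le\sup\Delta(ED)\le8\sqrt\eta . \tag{16}$$

For $r=1$, every scheme is exact.

### 5.a) Constructing the projector

*Proof of the upper bound in (15).* Put $d=\dim H$, $\mu=\min\{r,2d\}$, $x=(\mu\eta)^{1/3}$ and $h=x^2/\mu$, so that $\eta/h=x$. We may assume $x\le1/4$. Apply Lemma 1 and set

$$B_j=n_j^{-1}\mathrm{Tr}_{L_j}[Q_j(I-P)Q_j],\qquad\text{so that}\quad\mathrm{Tr}(\gamma_jB_j)\le\eta .$$

We remove from $\gamma_j$ a component of a mixture, which costs only its weight. Let $R_j$ project on the positive eigenspace of $\gamma_j^{1/2}(B_j-hI)\gamma_j^{1/2}$. Put $\gamma_j^b=\gamma_j^{1/2}R_j\gamma_j^{1/2}$ and $\tau_j=\mathrm{Tr}\gamma_j^b$. Then

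$$h\tau_j\le\mathrm{Tr}(\gamma_j^bB_j)\le\eta,$$

so $\tau_j\le x$. The state $\gamma_j'=(\gamma_j-\gamma_j^b)/(1-\tau_j)$ satisfies $\|\gamma_j-\gamma_j'\|_1\le2x$.

The support of $\gamma_j'$ is the range of $\gamma_j^{1/2}(I-R_j)$. On this subspace the quadratic form of $B_j-hI$ is nonpositive. Its projector $S_j$ therefore satisfies $S_jB_jS_j\le hS_j$.

Let $S=\bigoplus_jI\otimes S_j$ and $\beta=\|(I-P)S\|$. The compression $Z_j$ of $I-P$ to $L_j\otimes S_jF_j$ has $\|\mathrm{Tr}_{L_j}Z_j\|\le n_jh$. By (B),

$$\beta^2\le\sum_j\|Z_j\|\le\sum_jn_j^2h=rh .$$

Also $\beta^2\le\mathrm{Tr}[S(I-P)]\le h\,\mathrm{rank}\,S$, while $d\ge\mathrm{Tr}(SP)\ge(1-h)\,\mathrm{rank}\,S$. Hence $\beta^2\le2dh$ as well, and so $\beta\le x$.

Take $W$ and $J$ from Lemma 2, and form $\tilde E'$ with the states $\gamma_j'$. Define

$$E'(\rho)=W\tilde E'(\rho)W^\dagger,\qquad D'(\rho)=\tilde D(J\rho J^\dagger).$$

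Since $JW$ is the identity on $SK$, we have $D'E'=\mathrm{id}$. Thus $E'D'$ is idempotent. By (A),

$$\|D-D'\|_\diamond\le2\sqrt2\,x,\qquad\|E-E'\|_\diamond\le2\sqrt\eta+2x+2\sqrt2\,x .$$

Since $\sqrt\eta\le x^{3/2}\le x/2$, the sum is at most $9x$. ∎

### 5.b) An obstruction for every type

*Proof of the lower bound in (15).* We construct a scheme with a defect along a single vector, whose weight is spread over $r$ dimensions.

*The scheme.* Since $r\ge3$, there are states $\phi_\pm$ of $\mathcal A$ and Hermitian $a,b\in\mathcal A$ with

$$a^2=I,\qquad\|b\|\le1,\qquad\phi_\pm(a)=0,\qquad\phi_\pm(b)=\pm\tfrac12 .$$

To find them, take $a=2|x_1\rangle\langle x_1|-I$ and distinguish two cases.

- If a block contains orthonormal vectors $x_1,x_2$, let $\phi_\pm$ be the vector states of $(x_1\pm x_2)/\sqrt2$. Let $b=\frac12(|x_1\rangle\langle x_2|+|x_2\rangle\langle x_1|)$.
- Otherwise there are three one-dimensional blocks, with unit vectors $x_1,x_2,x_3$. Let $\phi_+$ be the equal mixture of $x_1,x_2$, and let $\phi_-$ be that of $x_1,x_3$. Let $b=|x_2\rangle\langle x_2|-|x_3\rangle\langle x_3|$.

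Put $N=\bigoplus_jL_j\otimes L_j$, which has dimension $r$. Let $H=L\oplus N\oplus\mathbb Cv$ with $\|v\|=1$. In this proof, write

$$\pi(z)=z\oplus\Big(\bigoplus_jz_j\otimes I\Big)\oplus0,\qquad u=\sum_j\sqrt{n_j/r}\sum_{l=1}^{n_j}|l\rangle|l\rangle\in N .$$

The vector $u$ has norm one. Set $s=\frac1{10}\min\{1,(r\eta)^{1/3}\}$ and

$$c=1-\sqrt{1-s^2},\qquad C=I-c|u\rangle\langle u|,\qquad w_\pm=(v\pm su)/\sqrt2 .$$

Define

$$D^*(z)=C\pi(z)C+\sum_\pm\phi_\pm(z)|w_\pm\rangle\langle w_\pm|,\qquad E(\rho)=(1-s)\rho\oplus s\Big(\bigoplus_j\rho_j\otimes\frac I{n_j}\Big)\oplus0 . \tag{17}$$

The map $D^*$ is completely positive. It is unital because $\sum_\pm|w_\pm\rangle\langle w_\pm|=|v\rangle\langle v|+s^2|u\rangle\langle u|$.

The map $E^*$ obeys (5), and $E^*(|u\rangle\langle u|)=(s/r)I$. Therefore

$$E^*D^*(z)-z=\frac sr\Big[-2cz+\Big(c^2\langle u|\pi(z)|u\rangle+\frac{s^2}2\big(\phi_+(z)+\phi_-(z)\big)\Big)I\Big].$$

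Using $c^2+s^2=2c\le2s^2$, we obtain $\|DE-\mathrm{id}\|_\diamond\le\kappa:=4s^3/r\le\eta$.

*A nearby projector.* Let $\Pi$ be any idempotent channel, with $\Omega$ as in (6). Put $\epsilon=\|\Pi-ED\|_\diamond$ and $e=\epsilon+\kappa$. Suppose that $e\le s/10$.

For $\|z\|\le1$, the operator $\hat z=\Pi^*D^*(z)$ is a contraction that commutes with $\Omega$, and $\|\hat z-D^*(z)\|\le e$. We also have $\|C\pi(z)C-\pi(z)\|\le2s^2$.

*Step 1: $\Omega$ almost annihilates $v$.* Since $D^*(a)=C\pi(a)C$, we have $\|\hat av\|\le e$ and $\|\hat a^2-\pi(I)\|\le2e+4s^2$. As $(ED)^*(\pi(I))=I$, it follows that

$$\Pi^*(\hat a^2)\ge(1-3e-4s^2)I\ge I/4 .$$

By (6), $\frac12\|\Omega v\|\le\|\hat a\Omega v\|=\|\Omega\hat av\|\le e$.

*Step 2: $\Omega u$ is small.* By (17), $D^*(b)v=\frac s2u$. Hence

$$\tfrac s2\|\Omega u\|\le\|\hat b\,\Omega v\|+e\le3e,$$

so $\|\Omega u\|\le6e/s\le0.6$.

*Step 3: $\Omega$ misses a large part of $N$.* Let $g\in\mathcal A$ be unitary. The last term of $D^*(g)$ sends $u$ to

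$$\tfrac s2\big[(\phi_+(g)-\phi_-(g))v+s(\phi_+(g)+\phi_-(g))u\big],$$

which has norm at most $s$ by the parallelogram law. Therefore

$$\|\Omega\pi(g)u\|\le\|\hat g\,\Omega u\|+e+s+2s^2\le0.73 .$$

The Haar average of $\pi(g)|u\rangle\langle u|\pi(g)^\dagger$ is $P_N/r$, where $P_N$ projects on $N$. Consequently $\mathrm{Tr}(\Omega P_N)/r\le0.73^2<0.54$.

*Step 4: $\Omega$ must contain most of $N$.* The state $\rho_0=\bigoplus_j(n_j/r)I_{L_j}$ satisfies $E(\rho_0)\ge sP_N/r$. Moreover, $\|\Pi E-E\|_\diamond\le e$ and $\Pi^*(I-\Omega)=0$. Thus

$$s\Big(1-\frac{\mathrm{Tr}(\Omega P_N)}r\Big)\le\mathrm{Tr}[(I-\Omega)E(\rho_0)]\le e .$$

This gives $\mathrm{Tr}(\Omega P_N)/r\ge0.9$, contradicting Step 3.

We conclude that $e>s/10$. Since $\kappa\le4s^3/3\le s/75$, we have $\epsilon>s/12$. ∎

### 5.c) One classical bit

For $r=2$ the obstruction is absent, and the square-root accuracy proposed by Kitaev holds. The proof rests on the next lemma. Approximation by complementary pairs is familiar in the Hilbert–Schmidt norm (see, *e.g.*, Ding 2026). We need the trace norm for one operator and the operator norm for the other.

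**Lemma 3.** *For $\rho,A\ge0$ and $\epsilon>0$, there are $\rho',A'\ge0$ such that*

$$\rho'A'=0,\qquad\|A-A'\|\le\epsilon,\qquad\|\rho-\rho'\|_1\le\mathrm{Tr}(\rho A)/\epsilon .$$

*Proof.* For $X,Y\ge0$, let $V_\pm$ be the positive and negative parts of $X-Y$. Put $f(X,Y)=X-V_+=Y-V_-$. Since $V_+V_-=0$,

$$\mathrm{Tr}(XY)=\mathrm{Tr}f^2+\mathrm{Tr}(V_+Y)+\mathrm{Tr}(V_-X)\ge\mathrm{Tr}f^2 .$$

Fix $\nu>0$. For Hermitian $Z$, set $\Gamma=(|Z|+\nu I)/\epsilon$. The map

$$Z\mapsto f\big(\Gamma^{-1/2}\rho\,\Gamma^{-1/2},\ \Gamma^{1/2}A\,\Gamma^{1/2}\big)$$

is continuous and takes values in the ball $\mathrm{Tr}Z^2\le\mathrm{Tr}(\rho A)$. By Brouwer's theorem it has a fixed point $Z$.

At that point, put $\rho'=\Gamma^{1/2}V_+\Gamma^{1/2}$ and $A'=\Gamma^{-1/2}V_-\Gamma^{-1/2}$. Then $\rho'A'=0$. Since $\Gamma$ commutes with $Z$,

$$\|A-A'\|=\|\Gamma^{-1}Z\|\le\epsilon,\qquad\|\rho-\rho'\|_1=\|\Gamma Z\|_1=\frac{\mathrm{Tr}Z^2+\nu\|Z\|_1}\epsilon .$$

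Let $\nu\to0$ along a subsequence on which $\rho'$ and $A'$ converge. ∎

*Proof of (16).* A scheme of type $\mathbb C^2$ consists of states $\rho_1,\rho_2$ and effects $M_1+M_2=I$ with $\mathrm{Tr}[\rho_i(I-M_i)]\le\eta/2$. For the upper bound we may assume $\sqrt\eta\le1/4$.

Let $P_1$ be the spectral projector of $M_1$ for $[1/2,1]$, and let $P_2=I-P_1$. Then $I-P_i\le2(I-M_i)$. By (A), $\|\rho_i-P_i\rho_iP_i\|_1\le2\sqrt\eta$.

On $P_iH$, apply Lemma 3 with $\epsilon=\sqrt\eta$ to $P_i\rho_iP_i$ and the restriction of $I-M_i$, which has norm at most $1/2$. We obtain $\rho_i'$ and $0\le A_i'\le I$, with $\|\rho_i-\rho_i'\|_1\le\frac52\sqrt\eta$. Normalizing $\rho_i'$ at most doubles this distance.

The normalized states and the effects $M_1'=(I-A_1')\oplus A_2'$, $M_2'=I-M_1'$ form an exact scheme. The lifting changes by at most $5\sqrt\eta$ and the reduction by at most $2\sqrt\eta$.

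For the lower bound we use the qubit example of Kitaev (2025, Example 1.3). Measure in the basis $|0\rangle,|1\rangle$ and prepare, respectively, $\sqrt{1-s^2}|0\rangle+s|1\rangle$ and $|1\rangle$, where $s^2=\eta/2$. This is an $\eta$-scheme.

By the structure theorem, an idempotent qubit channel is either unital or constant. A unital channel is at distance at least $\|ED(I/2)-I/2\|_1=s$ from $ED$. A constant channel is at distance at least half the trace-norm distance between the two prepared states, which is $\sqrt{1-s^2}\ge s$. ∎

### 5.d) Arbitrary channels

The result can be expressed without reference to a scheme. Let $r(\Phi)$ be the number of eigenvalues of $\Phi$ with real part above $1/2$, counted with algebraic multiplicity.

**Corollary.** *There is a universal constant $\alpha'$ such that every channel on a $d$-dimensional system with $\|\Phi^2-\Phi\|_\diamond\le\eta<1/4$ satisfies*

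$$\Delta(\Phi)\le\alpha'\big(\min\{r(\Phi),d\}\,\eta\big)^{1/3}. \tag{18}$$

*If $r(\Phi)\le2$, then $\Delta(\Phi)\le\alpha'\sqrt\eta$. The worst case under the constraint $r(\Phi)\le r$, with $r\ge3$, is of order $\min\{1,(r\eta)^{1/3}\}$. The worst case in dimension at most $d$, with $d\ge7$, is of order $\min\{1,(d\eta)^{1/3}\}$.*

*Proof.* By enlarging $\alpha'$, we may assume $\eta\le\eta_0$ and $\alpha\eta<1/16$. Take the scheme given by the factorization theorem.

Every channel $\Psi$ on the segment from $\Phi$ to $ED$ satisfies $\|\Psi^2-\Psi\|_\diamond\le4\alpha\eta<1/4$. It has no eigenvalue with real part $1/2$, because $|z^2-z|\ge1/4$ on that line. Hence $r(\Phi)=r(ED)$.

The nonzero eigenvalues of $ED$ are those of $DE$. All $\dim\mathcal A$ eigenvalues of $DE$ lie within $\alpha\eta$ of $1$. Thus $r(\Phi)=\dim\mathcal A$, and Theorem 3 gives the upper bounds.

The channels defined by (17) give the lower bounds. They have $r(ED)=r$, and for the commutative type they act in dimension $2r+1$. ∎

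Theorems 1 and 3 separate the states from the operation. For a single subsystem of $q$ qubits and $\eta=4^{-q}$, every lifting is within $16\cdot2^{-q}$ of an exact one. Nevertheless, some of these schemes have a coarse-graining operation at distance at least $1/120$ from every idempotent channel.

## *6. Conclusions*

The identification of reduced states with coarse-grained states is exact for projectors. For a coarse-graining with error $\eta$, the extent to which it survives depends on what is being identified:

− On a larger Hilbert space, the description is always a generalized partial trace, with error at most $2\sqrt\eta$ in the lifting.

− On the original space, the surviving states are those of exact subsystems up to an error of order $\sqrt\eta+\theta\le2\sqrt{m\eta}$. For one subsystem, no dimension enters.

− Consecutive measurements can be made to agree exactly at a worst-case cost of order $\min\{1,(n\eta)^{1/4}\}$.

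− The operation itself is guaranteed to be near a generalized partial trace precisely when $r\eta$ is small. The worst-case error is of order $\min\{1,(r\eta)^{1/3}\}$ for every type with $r\ge3$, and of order $\sqrt\eta$ for a classical bit.

These results concern finite-dimensional systems. The numerical constants have not been optimized, and the lower bounds are worst-case statements that a particular decoherence model need not attain. They show that a small idempotence error alone does not justify reading a coarse-graining as a partial trace of the given system: the error must be small compared with the inverse of the number of retained observables.
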